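\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\vip}{\vskip.2cm}
\newcommand{\rr}{{\mathbb{R}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\tN}{{\tilde N}}
\newcommand{\tX}{{\tilde X}}
\newcommand{\tY}{{\tilde Y}}
\newcommand{\tx}{{\tilde x}}
\newcommand{\intot}{\int_0^t}
\newcommand{\intrs}{\int_{\rr_*}}
\newcommand{\indiq}{{\bf 1}}
\DeclareMathOperator{\sg}{sign}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Stable-driven SDEs and characteristic functions]
{On stable-driven stochastic differential equations: pathwise uniqueness
from characteristic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Fournier's pathwise uniqueness theorem for
one-dimensional stochastic differential equations driven by a possibly
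asymmetric stable process of order $\alpha\in(1,2)$, including the
stability estimate and the conservation of a moment of the distance between
two solutions. We apply It\^o's formula only to complex exponentials, take
expectations, and then integrate over the frequencies. The critical exponent
is read off from the argument of the characteristic exponent of the noise.
The same computation gives Fournier's two uniqueness theorems for
$\alpha\in(0,1)$.
\end{abstract}

\maketitle

\section{Introduction and results}

Fix $\alpha\in(0,2)\setminus\{1\}$ and $a_-,a_+\geq 0$, write
$\rr_*=\rr\setminus\{0\}$, and put
$$
\nu(dz)=\big(a_-\indiq_{\{z<0\}}+a_+\indiq_{\{z>0\}}\big)\frac{dz}{|z|^{1+\alpha}}.
$$
Given a Poisson measure $N$ on $[0,\infty)\times\rr_*$ with intensity
$ds\,\nu(dz)$ and its compensated version $\tN$, the associated stable process
is $Z_t=\intot\intrs z\tN(dsdz)$ when $\alpha>1$ and
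$Z_t=\intot\intrs zN(dsdz)$ when $\alpha<1$. We are interested in the equation
\begin{align}\label{sde}
X_t=x+\intot\sigma(X_{s-})dZ_s+\intot b(X_s)ds,
\end{align}
where $\sigma,b:\rr\to\rr$ are measurable. All filtrations satisfy the usual
conditions, Poisson measures are Poisson relative to the filtration, and a
solution is a c\`adl\`ag adapted process for which the integrals exist.
For $\alpha\in(1,2)$ and non-Lipschitz $\sigma$, the main known results are
the following.

\vip

$\bullet$ If $a_-=a_+$ and $b=0$, H\"older continuity of $\sigma$ with index
$1/\alpha$ implies pathwise uniqueness (Komatsu \cite{k}, Bass \cite{b}).
This index cannot be lowered (Bass-Burdzy-Chen \cite{bbc}).

$\bullet$ If $a_-=0$ and $\sigma$ is non-decreasing, the index $1-1/\alpha$
suffices (Li-Mytnik \cite{lm}).

$\bullet$ Fournier \cite{f} treats every ratio $a_-/a_+$, with a drift, and
finds an explicit index which interpolates between these two values. He also
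controls a moment of the distance between two solutions.

\vip

See Takeuchi-Tsukada \cite{tt} for more general L\'evy noises,
Tsukada \cite{t2} for $\alpha=1$, and Nakagawa-Suzuki \cite{ns} for recent
stability estimates in the symmetric case. The purpose of this note is to
prove the uniqueness theorems of \cite{f} by a much shorter argument.

\subsection{Preliminaries}

Besides It\^o's formula, we need one classical fact, the expression of the
characteristic exponent of $Z$ (Sato \cite[Lemma 14.11]{sa}): for $\xi\in\rr$,
\begin{align}\label{psi}
\psi(\xi):=\intrs\big(1-e^{i\xi z}+i\xi z\indiq_{\{\alpha>1\}}\big)\nu(dz)
=k|\xi|^\alpha e^{i\theta\sg\xi},
\end{align}
where $k\geq 0$ and $\theta\in(-\pi/2,\pi/2)$ are defined by
\begin{align}\label{theta}
ke^{i\theta}=-\Gamma(-\alpha)\big(a_+e^{-i\pi\alpha/2}+a_-e^{i\pi\alpha/2}\big).
\end{align}
The right-hand side has positive real part unless $a_-=a_+=0$, in which case
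we take $k=\theta=0$. The critical exponent is
\begin{align}\label{beta}
\beta_*=\alpha-1+\frac{2|\theta|}{\pi}.
\end{align}
The next lemma locates $\theta$ and shows that $\beta_*$ is the number called
$\beta(\alpha,a_-/a_+)$ in \cite{f}. The two $\arccos$ formulas serve only
for this identification.

\begin{lem}\label{same}
Let $0\leq a_-\leq a_+$ with $a_+>0$, and put $c=a_-/a_+$ and
$a=\cos(\pi\alpha)$. Then $\theta=0$ if and only if $c=1$.

(i) If $\alpha\in(1,2)$, then $\theta\geq0$, $\beta_*\in[\alpha-1,1]$ and
$$
\beta_*=\frac1\pi\arccos\left(\frac{c^2(1-a^2)-(1+ca)^2}{c^2(1-a^2)+(1+ca)^2}\right).
$$

(ii) If $\alpha\in(1/2,1)$ and $c<|a|$, then $\theta<0$,
$\beta_*\in(0,2\alpha-1]$ and
$$
\beta_*=\frac1\pi\arccos\left(\frac{1-a^2-(c+a)^2}{1-a^2+(c+a)^2}\right).
$$
\end{lem}

\subsection{The case $\alpha\in(1,2)$}

Replacing $(\sigma,Z)$ by $(-\sigma,-Z)$ exchanges $a_-$ and $a_+$, so it is
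enough to consider $a_-\leq a_+$. Here is the main theorem.

\begin{thm}[{\cite[Theorem 4]{f}}]\label{main}
Let $\alpha\in(1,2)$, $0\leq a_-\leq a_+$, $a_+>0$ and $\beta=\beta_*$.
Suppose that there are $H,\kappa_0,\kappa_1\geq0$ such that, for all $x,y\in\rr$,

$\bullet$ $|\sigma(x)-\sigma(y)|\leq H\big(|x-y|^{(\alpha-\beta)/\alpha}+|x-y|\big)$,

$\bullet$ $(a_+-a_-)\sg(x-y)(\sigma(y)-\sigma(x))\leq\kappa_1|x-y|$,

$\bullet$ $\sg(x-y)(b(x)-b(y))\leq\kappa_0|x-y|$.

Let $X$ and $\tX$ solve (\ref{sde}) with the same $Z$ and with initial values
$x$ and $\tx$.

(i) There is $C$, depending only on $\alpha,a_-,a_+,\kappa_0,\kappa_1$, such that
$$
\E\big[|X_t-\tX_t|^\beta\big]\leq|x-\tx|^\beta e^{Ct}\quad\hbox{for all }t\geq0.
$$
In particular, (\ref{sde}) enjoys pathwise uniqueness.

(ii) When $b$ is constant and $(a_+-a_-)\sigma$ is non-decreasing,
$$
\E\big[|X_t-\tX_t|^\beta\big]=|x-\tx|^\beta\quad\hbox{for all }t\geq0.
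$$
\end{thm}

The first assumption is satisfied by any function which is H\"older continuous
with index $(\alpha-\beta)/\alpha$, and also by the sum of such a function and
a Lipschitz one. The linear growth of $\sigma$ and $b$, which is assumed in
\cite{f}, is not needed here or below.

\subsection{The case $\alpha\in(0,1)$}

Set $\gamma(x)=\sg(\sigma(x))|\sigma(x)|^\alpha$ and
$\chi(v,u)=\indiq_{\{0<u<v\}}-\indiq_{\{v<u<0\}}$, and let $M$ be a Poisson
measure on $[0,\infty)\times\rr_*\times\rr_*$ with intensity
$ds\,\nu(dz)\,du$. In this range of $\alpha$, Fournier replaces (\ref{sde}) by
\begin{align}\label{sde2}
Y_t=x+\intot\intrs\intrs z\,\chi(\gamma(Y_{s-}),u)M(dsdzdu)+\intot b(Y_s)ds,
\end{align}
whose solutions have the same laws as those of (\ref{sde}); we will not use
this equivalence. In the two statements below, $Y$ and $\tY$ solve
(\ref{sde2}) with the same $M$ and with initial values $x$ and $\tx$, and $b$
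satisfies the third assumption of Theorem \ref{main}.

\begin{thm}[{\cite[Theorem 6]{f}}]\label{fv1}
Let $\alpha\in(0,1)$, $a_-,a_+\geq0$ and $\beta\in(0,\alpha)$. Suppose that
$|\gamma(x)-\gamma(y)|\leq H|x-y|^\alpha$ for all $x,y\in\rr$. Then there is
$C$, depending only on $\alpha,a_-,a_+,\beta,\kappa_0,H$, such that
$\E[|Y_t-\tY_t|^\beta]\leq|x-\tx|^\beta e^{Ct}$ for all $t\geq0$.
In particular, (\ref{sde2}) enjoys pathwise uniqueness.
\end{thm}

If the noise is asymmetric enough, the decreasing part of $\gamma$ may be rougher.

\begin{thm}[{\cite[Theorem 8]{f}}]\label{fv2}
Let $\alpha\in(1/2,1)$, $0\leq a_-<a_+|\cos(\pi\alpha)|$ and $\beta=\beta_*$.
Suppose that there are $H,\kappa_1\geq0$ such that, for all $x,y\in\rr$,

$\bullet$ $|\gamma(x)-\gamma(y)|\leq H\big(|x-y|^{\alpha-\beta}+|x-y|^\alpha\big)$,

$\bullet$ $\sg(x-y)(\gamma(x)-\gamma(y))\leq\kappa_1|x-y|^\alpha$.

(i) There is $C$, depending only on $\alpha,a_-,a_+,\kappa_0,\kappa_1$, such that
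$\E[|Y_t-\tY_t|^\beta]\leq|x-\tx|^\beta e^{Ct}$ for all $t\geq0$.
In particular, (\ref{sde2}) enjoys pathwise uniqueness.

(ii) When $b$ is constant and $\gamma$ is non-increasing,
$\E[|Y_t-\tY_t|^\beta]=|x-\tx|^\beta$ for all $t\geq0$.
\end{thm}

\subsection{Comments}

Let $\Delta$ be the difference of two solutions. The proof in \cite{f} applies
It\^o's formula to $(\eta^2+\Delta^2)^{\beta/2}$ and lets $\eta\to0$. It has
four ingredients: the evaluation of six integrals by Beta functions and the
reflection formula; estimates, uniform in $\eta$, on several integrals against
$\nu$; the convergence of the martingale parts; and an a priori bound on the
moments of the solutions.

\vip

We need none of these. It\^o's formula for $e^{i\xi\Delta}$ is explicit by
(\ref{psi}), and its martingale part is bounded after stopping. We take
expectations at once, and only then integrate against
$e^{-\e\xi}\xi^{-\beta-1}d\xi$. The whole contribution of the jumps is then a
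single Gamma integral, a constant times $(\e-i\Delta)^{\beta-\alpha}$,
multiplied by the characteristic exponent. This explains (\ref{beta}). As
$\e\to0$, the first factor has argument $\pm\pi(\alpha-\beta)/2$ and the second
has argument $\pm\theta$. When the signs agree and $\beta=\beta_*$, they add up
to a right angle, and the real part vanishes.

\vip

The statements, equation (\ref{sde2}) and the plan of applying Gronwall's
lemma to $\E[|\Delta_t|^\beta]$ are Fournier's. The use of $|x|^{\alpha-1}$ and
of Fourier analysis in the symmetric case goes back to Komatsu \cite{k}.
Expressing absolute moments through characteristic functions is classical, see
von Bahr-Esseen \cite{vbe}. Powers of the stable process itself are decomposed
by Salminen-Yor \cite{sy} and Engelbert-Kurenok \cite{ek} in the symmetric
case, and in general by Santoyo Cano-Uribe Bravo \cite{su}, who recover
Fournier's constants by fractional calculus. The computation closest to ours
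is in Tsukada's proof of a Tanaka formula \cite{t1}, where the same Gamma
integral gives the Fourier transform of a power damped in the space variable,
which is then mollified. What we have not seen elsewhere is the present order
of operations, in which the generator only ever acts on exponentials.

\vip

The shortcut has a price: it yields expectations, and not the pathwise
formula for $|\Delta_t|^\beta$ from which \cite{f} deduces, as a by-product,
results on the large time behavior. We discuss neither these nor existence.

\subsection{Plan of the paper}
Section \ref{integ} contains three elementary integrals and the proof of
Lemma \ref{same}. The argument proper is in Section \ref{mom}. We deduce
Theorem \ref{main} in Section \ref{iv}, and Theorems \ref{fv1} and \ref{fv2}
in Section \ref{fv}. No result of \cite{f} is used.

\section{Three integrals}\label{integ}

Fix $q\in(0,\alpha)$ and define $m_q\in(0,\infty)$ by
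$m_q^{-1}=\int_0^\infty(1-\cos v)v^{-q-1}dv$. For $\e>0$, let
$\mu_\e(d\xi)=m_qe^{-\e\xi}\xi^{-q-1}d\xi$ on $(0,\infty)$. Since $q<\alpha<2$,
the functions $\xi^2$ and $\xi^\alpha$ are $\mu_\e$-integrable, so we may set,
for $x\in\rr$,
\begin{gather*}
I_\e(x)=\int_0^\infty(1-\cos(\xi x))\mu_\e(d\xi),\qquad
J_\e(x)=\int_0^\infty\xi\sin(\xi x)\mu_\e(d\xi),\\
K_\e(x)=\int_0^\infty\xi^\alpha e^{i\xi x}\mu_\e(d\xi).
\end{gather*}

\begin{lem}\label{three}
(i) As $\e$ decreases to $0$, $I_\e(x)$ increases to $|x|^q$.

(ii) We have $0\leq xJ_\e(x)\leq(q+1)|x|^q$.

(iii) For $x\ne0$, we have $|K_\e(x)|\leq m_q\Gamma(\alpha-q)|x|^{q-\alpha}$ and
$$
\lim_{\e\to0}K_\e(x)=m_q\Gamma(\alpha-q)|x|^{q-\alpha}e^{i\frac\pi2(\alpha-q)\sg x}.
$$
\end{lem}

\begin{proof}
Point (i) follows from monotone convergence and the substitution $v=\xi|x|$.
For (ii), note that $x\sin(\xi x)=\partial_\xi(1-\cos(\xi x))$ and integrate by
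parts. The boundary terms vanish because $q<2$, and
$$
xJ_\e(x)=m_q\int_0^\infty(1-\cos(\xi x))\,(q+\e\xi)e^{-\e\xi}\,\xi^{-q-1}d\xi,
$$
where $0\leq(q+\e\xi)e^{-\e\xi}\leq q+1$. Finally, Euler's integral gives, with
the principal branch of the power,
$$
K_\e(x)=m_q\int_0^\infty\xi^{\alpha-q-1}e^{-(\e-ix)\xi}d\xi
=m_q\Gamma(\alpha-q)(\e-ix)^{q-\alpha}.
$$
This implies (iii), since $|\e-ix|\geq|x|$ and
$\arg(\e-ix)\to-\frac\pi2\sg x$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{same}]
By (\ref{theta}),
$$
\tan\theta=-\frac{1-c}{1+c}\tan\frac{\pi\alpha}2
\quad\hbox{and}\quad
e^{2i\theta}=\frac{1+ce^{i\pi\alpha}}{c+e^{i\pi\alpha}}.
$$
The first identity shows that $\theta=0$ exactly when $c=1$, that
$\theta\in[0,\pi-\pi\alpha/2]$ if $\alpha>1$, and that
$\theta\in[-\pi\alpha/2,0]$ if $\alpha<1$. Hence $\beta_*$ belongs to
$[\alpha-1,1]$ in case (i) and to $[\alpha-1,2\alpha-1]$ in case (ii).
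The second identity gives
$$
e^{i\pi\beta_*}=-e^{i\pi\alpha}e^{2i|\theta|}=-w^2/|w|^2,
$$
with $w=1+ce^{i\pi\alpha}$ in case (i) and $w=c+e^{i\pi\alpha}$ in case (ii).
In case (ii), $\re w<0<\im w$, so that $\sin(\pi\beta_*)>0$ and thus
$\beta_*>0$. In both cases $\beta_*\in[0,1]$, and taking real parts yields the
announced formulas.
\end{proof}

\section{From characteristic functions to moments}\label{mom}

For $q\in(0,\alpha)$ and $g,x\in\rr$, put $A_q=k\,m_q\Gamma(\alpha-q)$ and
$$
R_q(g,x)=|g|\cos\Big(\theta\sg g+\frac\pi2(\alpha-q)\sg x\Big)\indiq_{\{x\ne0\}}.
$$
We agree that $|x|^{q-\alpha}R_q(g,x)=0$ when $x=0$. By (\ref{beta}),
$\frac\pi2(\alpha-\beta_*)=\frac\pi2-|\theta|$. So for $q=\beta_*$ and $x\neq0$,
the cosine equals $\sin(|\theta|-\theta\sg(gx))$, and
\begin{align}\label{cancel}
R_{\beta_*}(g,x)=|g|\sin(2|\theta|)\indiq_{\{\theta gx<0\}}.
\end{align}

\begin{prop}\label{key}
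Let $\beta\in(0,\alpha)$. Let $\Delta$ and $G$ be real c\`adl\`ag adapted
processes, with $\Delta_0$ deterministic, and let $B$ be a real progressive
process with locally integrable paths. Suppose that for each $\xi>0$,
\begin{align}\label{mart}
e^{i\xi\Delta_t}-\intot e^{i\xi\Delta_s}
\big(i\xi B_s-k\xi^\alpha|G_s|e^{i\theta\sg G_s}\big)ds
\end{align}
is a local martingale, and that for some constants $\kappa_0,L\geq0$ and all $s\geq0$,
\begin{align}\label{hyp}
\Delta_sB_s\leq\kappa_0\Delta_s^2,\qquad
|G_s|\leq L\big(|\Delta_s|^{\alpha-\beta}+|\Delta_s|^\alpha\big).
\end{align}

(i) If $R_\beta(G_s,\Delta_s)\leq\kappa|\Delta_s|^\alpha$ for some constant
$\kappa\geq0$ and all $s\geq0$, then
$\E[|\Delta_t|^\beta]\leq|\Delta_0|^\beta e^{Ct}$ for all $t\geq 0$, with
$C=(\beta+1)\kappa_0+A_\beta\kappa$.

(ii) If $B_s=R_\beta(G_s,\Delta_s)=0$ for all $s\geq0$, then
$\E[|\Delta_t|^\beta]=|\Delta_0|^\beta$ for all $t\geq0$.
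\end{prop}

\begin{proof}
The stopping times $\tau_n=\inf\{t\geq0:|\Delta_t|+\intot|B_s|ds\geq n\}$
increase to infinity, and $\Delta$ and $G$ are bounded on $[0,\tau_n)$.

\vip

{\it Step 1.} We show that for all $q\in[\beta,\alpha)$,
\begin{align}\label{one}
\E\big[|\Delta_{t\land\tau_n}|^q\big]\leq|\Delta_0|^q
+\E\int_0^{t\land\tau_n}\Big[(q+1)\kappa_0|\Delta_s|^q
+A_q|\Delta_s|^{q-\alpha}R_q(G_s,\Delta_s)\Big]ds,
\end{align}
with equality if $B=0$ and $\kappa_0=0$. Stopped at $\tau_n$, the process
(\ref{mart}) is bounded on bounded time intervals, hence is a martingale.
Taking expectations and real parts,
\begin{align*}
\E[1-\cos(\xi\Delta_{t\land\tau_n})]={}&1-\cos(\xi\Delta_0)
+\E\int_0^{t\land\tau_n}B_s\,\xi\sin(\xi\Delta_s)ds\\
&+\E\int_0^{t\land\tau_n}k|G_s|\re\big(e^{i\theta\sg G_s}\xi^\alpha e^{i\xi\Delta_s}\big)ds.
\end{align*}
For $s<\tau_n$, the two integrands are bounded in absolute value by
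$n\xi^2|B_s|$ and by a constant times $\xi^\alpha$. Fubini's theorem therefore
allows us to integrate against $\mu_\e(d\xi)$:
\begin{align*}
\E[I_\e(\Delta_{t\land\tau_n})]={}&I_\e(\Delta_0)
+\E\int_0^{t\land\tau_n}B_sJ_\e(\Delta_s)ds\\
&+\E\int_0^{t\land\tau_n}k|G_s|\re\big(e^{i\theta\sg G_s}K_\e(\Delta_s)\big)ds.
\end{align*}
Both integrands vanish when $\Delta_s=0$, because $J_\e(0)=0$ and because
$G_s=0$ in that case by (\ref{hyp}). When $\Delta_s\ne0$, Lemma
\ref{three}-(ii) and $B_s/\Delta_s\leq\kappa_0$ show that the first one is at
most $(q+1)\kappa_0|\Delta_s|^q$. By Lemma \ref{three}-(iii), the second one
tends to $A_q|\Delta_s|^{q-\alpha}R_q(G_s,\Delta_s)$ as $\e\to0$, and its
absolute value is at most
\begin{align}\label{dom}
A_q|G_s||\Delta_s|^{q-\alpha}\leq A_qL\big(|\Delta_s|^{q-\beta}+|\Delta_s|^q\big),
\end{align}
which is bounded on $[0,\tau_n)$ since $q\geq\beta$. Letting $\e\to0$, by
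dominated convergence for this term and by Lemma \ref{three}-(i) and monotone
convergence for $I_\e$, we obtain (\ref{one}) and the case of equality.
In particular, $u_{n,q}(t):=\E[|\Delta_{t\land\tau_n}|^q]$ is locally bounded in $t$.

\vip

{\it Step 2.} Under the assumption of (i), (\ref{one}) with $q=\beta$ gives
$u_{n,\beta}(t)\leq|\Delta_0|^\beta+C\intot u_{n,\beta}(s)ds$. Gronwall's lemma
and then Fatou's lemma, as $n\to\infty$, prove (i).

\vip

{\it Step 3.} Under the assumption of (ii), we may take $\kappa_0=0$, and Step 1
gives $\E[|\Delta_{t\land\tau_n}|^\beta]=|\Delta_0|^\beta$. Fix now any
$q\in(\beta,\alpha)$. By (\ref{one}), (\ref{dom}) and $|x|^{q-\beta}\leq1+|x|^q$,
$$
u_{n,q}(t)\leq|\Delta_0|^q+A_qL\intot\big(1+2u_{n,q}(s)\big)ds,
$$
so that $\sup_nu_{n,q}(t)<\infty$ by Gronwall's lemma. The sequence
$(|\Delta_{t\land\tau_n}|^\beta)_{n\geq1}$ is thus uniformly integrable, and
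(ii) follows by letting $n\to\infty$.
\end{proof}

\section{The infinite variation case}\label{iv}

\begin{proof}[Proof of Theorem \ref{main}]
Put $\Delta=X-\tX$, $B=b(X)-b(\tX)$, $\delta=\sigma(X)-\sigma(\tX)$ and
$G=\sg(\delta)|\delta|^\alpha$, so that
$$
\Delta_t=x-\tx+\intot\intrs\delta_{s-}z\,\tN(dsdz)+\intot B_sds.
$$
By It\^o's formula (Ikeda-Watanabe \cite[Chapter II, Theorem 5.1]{iw}),
$$
e^{i\xi\Delta_t}-\intot e^{i\xi\Delta_s}\Big(i\xi B_s
+\intrs\big(e^{i\xi\delta_sz}-1-i\xi\delta_sz\big)\nu(dz)\Big)ds
$$
is a local martingale. For $\xi>0$, the inner integral equals
$-\psi(\xi\delta_s)=-k\xi^\alpha|G_s|e^{i\theta\sg G_s}$, so this process is
(\ref{mart}). The first and third assumptions of the theorem give (\ref{hyp})
with $L=(2H)^\alpha$. By Lemma \ref{same}, $\beta\in(0,\alpha)$ and $\theta\geq0$,
with $\theta=0$ if $a_-=a_+$. Hence (\ref{cancel}) yields
$$
0\leq R_\beta(G_s,\Delta_s)\leq|\delta_s|^\alpha\indiq_{\{a_-<a_+,\;\delta_s\Delta_s<0\}}.
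$$
On the event in the indicator, the second assumption says that
$|\delta_s|\leq\kappa_1|\Delta_s|/(a_+-a_-)$. Proposition \ref{key}-(i) thus
applies, with $\kappa=(\kappa_1/(a_+-a_-))^\alpha$ if $a_-<a_+$ and $\kappa=0$
otherwise. This proves the estimate in (i); when $x=\tx$, it implies $X=\tX$
a.s.\ by right-continuity. In the situation of (ii), this event is empty and
$B=0$, so Proposition \ref{key}-(ii) applies.
\end{proof}

\section{The finite variation case}\label{fv}

Let $\alpha\in(0,1)$, and put $\Delta=Y-\tY$, $B=b(Y)-b(\tY)$ and
$G=\gamma(Y)-\gamma(\tY)$. An atom $(s,z,u)$ of $M$ makes $\Delta$ jump by
$zh_{s-}(u)$, where $h_s(u)=\chi(\gamma(Y_s),u)-\chi(\gamma(\tY_s),u)$. Up to a
Lebesgue-null set of values of $u$, $h_s$ equals $\sg G_s$ on the interval with
endpoints $\gamma(Y_s)$ and $\gamma(\tY_s)$, whose length is $|G_s|$, and
vanishes elsewhere. Consequently, for $\xi>0$,
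$$
\intrs\intrs\big(e^{i\xi zh_s(u)}-1\big)\nu(dz)du
=-|G_s|\psi(\xi\sg G_s)=-k\xi^\alpha|G_s|e^{i\theta\sg G_s},
$$
the integral being absolutely convergent, locally uniformly in $s$. It\^o's
formula shows again that (\ref{mart}) is a local martingale. Moreover,
(\ref{hyp}) holds with $L=H$ under the assumptions of either theorem.

\begin{proof}[Proof of Theorem \ref{fv1}]
For any $\beta\in(0,\alpha)$, we have
$R_\beta(G_s,\Delta_s)\leq|G_s|\leq H|\Delta_s|^\alpha$. It remains to apply
Proposition \ref{key}-(i) with $\kappa=H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fv2}]
By Lemma \ref{same}, $\beta\in(0,\alpha)$ and $\theta<0$. Hence (\ref{cancel})
and the second assumption give
$$
0\leq R_\beta(G_s,\Delta_s)\leq|G_s|\indiq_{\{G_s\Delta_s>0\}}\leq\kappa_1|\Delta_s|^\alpha,
$$
and (i) follows from Proposition \ref{key}-(i). If $\gamma$ is non-increasing
and $b$ is constant, the indicator and $B$ vanish, and (ii) follows from
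Proposition \ref{key}-(ii).
\end{proof}

\begin{thebibliography}{99}

\bibitem{vbe} B. von Bahr, C.-G. Esseen, {\it Inequalities for the $r$th absolute
moment of a sum of random variables, $1\leq r\leq2$}, Ann. Math. Statist. 36
(1965), 299--303.

\bibitem{b} R.F. Bass, {\it Stochastic differential equations driven by symmetric
stable processes}, S\'eminaire de Probabilit\'es XXXVI, Lecture Notes in Math.
1801, Springer, 2003, 302--313.

\bibitem{bbc} R.F. Bass, K. Burdzy, Z.-Q. Chen, {\it Stochastic differential
equations driven by stable processes for which pathwise uniqueness fails},
Stochastic Process. Appl. 111 (2004), 1--15.

\bibitem{ek} H.-J. Engelbert, V.P. Kurenok, {\it The Tanaka formula for symmetric
stable processes with index $\alpha$, $0<\alpha<2$}, Teor. Veroyatn. Primen. 64
(2019), 328--357.

\bibitem{f} N. Fournier, {\it On pathwise uniqueness for stochastic differential
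equations driven by stable L\'evy processes}, Ann. Inst. Henri Poincar\'e Probab.
Stat. 49 (2013), 138--159. Theorem numbers refer to arXiv:1011.0532.

\bibitem{iw} N. Ikeda, S. Watanabe, {\it Stochastic differential equations and
diffusion processes}, second edition, North-Holland, 1989.

\bibitem{k} T. Komatsu, {\it On the pathwise uniqueness of solutions of
one-dimensional stochastic differential equations of jump type}, Proc. Japan
Acad. Ser. A Math. Sci. 58 (1982), 353--356.

\bibitem{lm} Z. Li, L. Mytnik, {\it Strong solutions for stochastic differential
equations with jumps}, Ann. Inst. Henri Poincar\'e Probab. Stat. 47 (2011),
1055--1067.

\bibitem{ns} T. Nakagawa, R. Suzuki, {\it Pathwise stability for one-dimensional
SDEs driven by Brownian motion and a symmetric stable process}, arXiv:2608.17540.

\bibitem{sy} P. Salminen, M. Yor, {\it Tanaka formula for symmetric L\'evy
processes}, S\'eminaire de Probabilit\'es XL, Lecture Notes in Math. 1899,
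Springer, 2007, 265--285.

\bibitem{su} A. Santoyo Cano, G. Uribe Bravo, {\it A Meyer-It\^o formula for
stable processes via fractional calculus}, arXiv:2209.01184.

\bibitem{sa} K. Sato, {\it L\'evy processes and infinitely divisible
distributions}, Cambridge University Press, 1999.

\bibitem{tt} A. Takeuchi, H. Tsukada, {\it Remark on pathwise uniqueness of
stochastic differential equations driven by L\'evy processes}, Stoch. Anal.
Appl. 37 (2019).

\bibitem{t1} H. Tsukada, {\it Tanaka formula for strictly stable processes},
arXiv:1702.00595.

\bibitem{t2} H. Tsukada, {\it Pathwise uniqueness of stochastic differential
equations driven by Cauchy processes with drift}, Osaka J. Math. 58 (2021),
671--684.

\end{thebibliography}

\end{document}
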